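\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\Sch}{\mathsf{S}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Quantum bilinear relations]{Quantum bilinear relations and the
Dunne--\"Unsal equation in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The WKB periods of a differential operator are power series in $\hbar$ which
deform the periods of its spectral curve. We prove that the turning points drop
out of the Riemann bilinear relations for these series, to all orders in
$\hbar$, for operators of any order with nonsingular spectral curve. For
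Schr\"odinger operators with polynomial potential, the cancellation was
previously known through order $\hbar^8$. We deduce the
perturbative/non-perturbative relation of Dunne and \"Unsal, in closed form and
in every genus, for all Hamiltonians $p^n-x^m+\text{lower terms}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
Let $Q(x)$ be a polynomial with simple roots. The WKB solution of
\begin{equation}\label{schr}
\hbar^2\psi''=Q\,\psi
\end{equation}
determines a series in $\hbar$ of meromorphic forms on the curve $p^2=Q(x)$.
Its periods are the \emph{quantum periods}. The periods around the wells of the
potential encode perturbation theory, and the periods through the barriers
encode instanton corrections. In genus 1, the two are tied together by a
differential equation which is exact in $\hbar$.

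The natural source of such equations in higher genus is the Riemann bilinear
relation. However, the WKB forms have poles of unbounded order at the roots of
$Q$, and these poles contribute nonzero residues. We prove two main results:
\begin{enumerate}
\item[(i)] The residues cancel to all orders in $\hbar$. More generally, for an
operator of any order on any compact Riemann surface, the turning points can be
eliminated from the bilinear relation.
\item[(ii)] The Dunne--\"Unsal equation holds in every genus for the
Hamiltonians $p^n-x^m+\text{lower terms}$. Its right side is determined by a
polynomial computed from the classical curve.
\end{enumerate}
All of our statements are identities of formal series in $\hbar$. We do not
discuss Borel summation or exact quantization conditions.

\subsection{Perturbative/non-perturbative relations}
The genus 1 equation was found by \'Alvarez \cite{Alv} and Dunne--\"Unsal
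\cite{DU}. It is a quantum version of Matone's relation \cite{Mat} and was
interpreted as a Whitham equation in \cite{GM}. Ba\c{s}ar, Dunne, and \"Unsal
\cite{BDU} derived it from the Picard--Fuchs equation and conjectured an
extension to higher genus.

T\"ure and \"Unsal \cite{TU} recently obtained a relation in arbitrary genus
from a bilinear identity whose right side contains quantum residue terms.
Koz\c{c}az \cite{Koz} conjectured an order by order cancellation of such terms
for elliptic potentials.\footnote{For \cite{Koz,TU}, we follow the account
given in \cite{Gah}.} The work closest to ours is by Gahramanov
\cite[Section 4]{Gah}. For polynomial $Q$, he proves the cancellation through
order $\hbar^8$ by finding rational forms in $x$ with the required residues. He
also gives an argument for all orders which is conditional on a statement
called Hypothesis~W. We will find rational forms with the required residues in
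all orders, and we will prove Hypothesis~W separately.

A different approach to the symplectic geometry of quantum periods, through the
monodromy of second order Fuchsian equations, is developed in \cite{BK}.

\subsection{Quantum periods}\label{setup}
Let $C$ be a compact Riemann surface with a nonzero meromorphic form $dx$. We
write $\partial=d/dx$ and $f'=\partial f$. Let $Z\subset C$ be a finite set
containing the zeros and poles of $dx$. Consider an operator
\[
H=(\hbar\partial)^n+\sum_{k=0}^{n-1}c_k(x,t,\hbar)\,(\hbar\partial)^k\, .
\]
Each $c_k$ is a power series in $\hbar$ whose coefficients are holomorphic
families, with parameters $t=(t_\alpha)$, of meromorphic functions with poles
in $Z$. Let
\[
H_0(x,p)=p^n+\sum_{k=0}^{n-1}c_k(x,t,0)\,p^k\, ,
\]
and write $H_x,H_p,\ldots$ for the partial derivatives of $H_0$. We assume that
the \emph{spectral curve}
\[
\Lambda=\{H_0=0\}\subset (C\setminus Z)\times\CC
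\]
is connected and that $dH_0$ does not vanish on $\Lambda$. Let $\Sigma$ be the
nonsingular compactification of $\Lambda$, and let $g$ be its genus. The points
of $\Sigma\setminus\Lambda$ are the \emph{ends}. The zeros of $H_p$ on
$\Lambda$ are the \emph{turning points}.

There is a unique series of meromorphic forms on $\Sigma$,
\[
P=y\,dx\, ,\qquad y=p+\hbar y_1+\hbar^2y_2+\ldots\, ,
\]
for which $\psi=\exp(\hbar^{-1}\!\int P)$ solves $H\psi=0$. Indeed, the
coefficient of $\hbar^k$ in the equation expresses $H_p\,y_k$ in terms of
$p,y_1,\ldots,y_{k-1}$. The poles of $P$ lie at the ends and the turning
points. Choose loops $A_1,B_1,\ldots,A_g,B_g$ which avoid these points and form
a canonical dissection of $\Sigma$, with $A_j\cdot B_j=1$. The quantum periods
are
\[
a_j=\oint_{A_j}P\, ,\qquad b_j=\oint_{B_j}P\, .
\]

A \emph{variation} $\delta$ is a $\CC[[\hbar]]$-linear combination of the
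derivations
\[
\partial_\alpha=\frac{\partial}{\partial t_\alpha}\, ,\qquad
\EE=-\hbar\frac{\partial}{\partial\hbar}\, ,
\]
taken at a fixed point of $C$. We set $P_\delta=\hbar\,\delta(P/\hbar)$, so
\[
P_{\partial_\alpha}=\partial_\alpha P\, ,\qquad
P_\EE=(1-\hbar\partial_\hbar)P\, .
\]

For meromorphic forms $\omega_1,\omega_2$ on $\Sigma$, let
\[
\langle\omega_1,\omega_2\rangle=\frac{1}{2\pi i}\sum_{j=1}^g
\Big(\oint_{A_j}\omega_1\oint_{B_j}\omega_2
-\oint_{B_j}\omega_1\oint_{A_j}\omega_2\Big)\, .
\]
If $\omega_1$ has no residues, then $\omega_1=dF$ on the dissected surface, and
the Riemann bilinear relation is
\begin{equation}\label{rbr}
\langle\omega_1,\omega_2\rangle=\sum_{\tau\in\Sigma}\Res_\tau(F\omega_2)\, .
\end{equation}

\subsection{Cancellation at the turning points}
We start with the Schr\"odinger equation \eqref{schr}, written in a projective
atlas on $C$. Let $\Delta\geq0$ be a divisor in which every point that occurs
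has multiplicity at least 2. Let
\[
Q\,dx^2=\sum_{k\geq0}\hbar^kQ_k(x,t)\,dx^2\ \in\
H^0\big(C,K_C^2(\Delta)\big)[[\hbar]]\, ,
\]
where $Q_0\,dx^2$ has simple zeros and polar divisor exactly $\Delta$.
Polynomial potentials on $\PP^1$ and elliptic potentials without simple poles
are examples.

The solutions are customarily written as
$w^{-1/2}\exp(\pm\hbar^{-1}\!\int w\,dx)$, where $w=\sqrt{Q_0}+O(\hbar)$
satisfies
\begin{equation}\label{weq}
w^2-\frac{\hbar^2}{2}\,\Sch(w)=Q\, ,\qquad
\Sch(w)=\Big(\frac{w'}{w}\Big)'-\frac12\Big(\frac{w'}{w}\Big)^2 .
\end{equation}
Since $\Sch(w)$ is the Schwarzian derivative of $\int w\,dx$, the series
$W=w\,dx$ is globally defined on the double cover $p^2=Q_0$. As before, let
$W_\delta=\hbar\,\delta(W/\hbar)$. The quotient
\[
\ell_\delta=W_\delta/W
\]
is a series of meromorphic functions on $C$.

\begin{Thm}\label{thmS}
Let $\delta_1,\delta_2$ be variations. Near the point $\tau$ above a zero of
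$Q_0$, let $f_\tau$ be a primitive of $W_{\delta_1}$. Then, to all orders in
$\hbar$,
\[
\Res_\tau\big(f_\tau W_{\delta_2}\big)
=-\frac{\hbar^2}{4}\Res_\tau\big(\ell_{\delta_1}\,d\ell_{\delta_2}\big)
\qquad\text{and}\qquad
\sum_\tau\Res_\tau\big(f_\tau W_{\delta_2}\big)=0\, .
\]
\end{Thm}

The sum studied in \cite{Gah} is the case where $Q$ is a polynomial,
$\delta_1=\EE$, and $\delta_2$ is the derivative with respect to the energy.

We return to the general operator $H$. For an operator $D$, let
$\widetilde D=\psi^{-1}D\psi$ be obtained by replacing $\hbar\partial$ with
$\hbar\partial+y$. Since $\widetilde H(1)=0$, we can factor
\[
\widetilde H=T\circ\hbar\partial\, ,\qquad T=H_p+O(\hbar)\, .
\]
The operator $T$ is invertible in the ring of power series in $\hbar$ whose
coefficients are meromorphic differential operators on $\Sigma$. Let
$\delta H$ be obtained by applying $\delta$ to the coefficient of each
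$\partial^k$ in $H$, and define
\[
N_\delta=-\,T^{-1}\circ\widetilde{\delta H}\, .
\]

\begin{Thm}\label{thmB}
Let $H$ be as in Section \ref{setup}.
\begin{enumerate}
\item[(i)] For every variation $\delta$, the form $P_\delta$ has no residues on
$\Lambda$.
\item[(ii)] Let $\delta_1,\delta_2$ be variations. Suppose $P_{\delta_1}$ has
no residues at the ends, and let $F$ be its primitive on the dissected surface.
Then
\[
\langle P_{\delta_1},P_{\delta_2}\rangle
=\sum_{\mathrm{ends}\ e}\Res_e\big(N_{\delta_2}(F)\,dx\big)\, .
\]
\end{enumerate}
\end{Thm}

The turning points, which may have any ramification order, do not appear on the
right side. A version for difference operators is given in Section \ref{diff}.

\subsection{The Dunne--\"Unsal equation}\label{intropoly}
Let $n,m\geq2$, and let $H$ be the Weyl quantization\footnote{Each monomial is
replaced by the average of all orderings of its factors $x$ and
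$\hbar\partial$.} of
\begin{equation}\label{ham}
H_0=p^n-x^m+\sum_{kn+lm<nm}t_{kl}\,x^kp^l\, .
\end{equation}
Here $C=\PP^1$ and $Z=\{\infty\}$. We work where $\Lambda$ is nonsingular. Then
$\Lambda$ is a Milnor fiber of $p^n-x^m$ and is connected. There are
$s=\gcd(n,m)$ ends. We assign weights
\[
\wt x=n\, ,\quad \wt p=m\, ,\quad \wt\hbar=\sigma=n+m\, ,\quad
\wt t_{kl}=nm-kn-lm\, .
\]
A parameter is called a \emph{modulus}, a \emph{mass}, or a \emph{coupling} if
its weight is respectively greater than, equal to, or less than $\sigma$. There
are $g$ moduli and $s-1$ masses.

If $t_\alpha$ is a modulus, we will see that $\partial_\alpha P$ is holomorphic
at the ends. Let $F_\alpha$ be its primitive on the dissected surface. Define
\[
\Omega(\partial_\alpha,\delta)=\langle\partial_\alpha P,P_\delta\rangle
-\sum_{\mathrm{ends}\ e}F_\alpha(e)\,\Res_eP_\delta\, .
\]
The last sum pairs the loops around the ends with the paths joining the ends.
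It vanishes if $s=1$.

\begin{Thm}\label{thmC}
The bilinear relations of \eqref{ham} have no quantum corrections:
\begin{enumerate}
\item[(i)] Let $t_\alpha$ be a modulus, and let $\delta$ be $\EE$ or any
$\partial_\beta$. Then $\Omega(\partial_\alpha,\delta)$ is a polynomial in the
couplings and is independent of $\hbar$. It is zero if
$\delta=\partial_\beta$ for a modulus or a mass $t_\beta$.
\item[(ii)] If $s=1$, the $2$-form $\sum_{j=1}^g da_j\wedge db_j$ on the space
of parameters $t$ is independent of $\hbar$.
\end{enumerate}
\end{Thm}

At $\hbar=0$, the form in (ii) is the intersection form of Varchenko and
Givental \cite{VG}. By (i), the polynomials
\[
h=\sum_{\mathrm{moduli}}\Omega(\partial_\alpha,\EE)\,t_\alpha\, ,\qquad
h_\beta=\sum_{\mathrm{moduli}}\Omega(\partial_\alpha,\partial_\beta)\,t_\alpha
\]
can be computed on the classical curve.

Let $r=g+s-1$, and let $a_{g+1},\ldots,a_r$ be the periods of $P$ around $s-1$
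of the ends. The periods $a_1,\ldots,a_r$ can replace the moduli and the masses
as local coordinates, see Section \ref{coords}. In the next result, the
independent variables are $a_1,\ldots,a_r$, the couplings, and $\hbar$.

\begin{Thm}\label{thmDU}
For $1\leq j\leq g$, the Dunne--\"Unsal equation holds to all orders in $\hbar$:
\[
\Big(1-\hbar\frac{\partial}{\partial\hbar}
-\sum_{k=1}^ra_k\frac{\partial}{\partial a_k}\Big)\,b_j
=2\pi i\,\frac{\partial h}{\partial a_j}\, .
\]
Moreover, for every coupling $t_\beta$ and for $1\leq k\leq g$,
\[
\frac{\partial b_j}{\partial t_\beta}
=2\pi i\,\frac{\partial h_\beta}{\partial a_j}\, ,\qquad
\frac{\partial b_j}{\partial a_k}=\frac{\partial b_k}{\partial a_j}\, .
\]
\end{Thm}

The right side of the Dunne--\"Unsal equation involves only the moduli as
functions of the $a_k$, which are perturbative data. For the cubic and quartic
oscillators, the only modulus is the energy, and we recover the relation of
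\cite{Alv,DU}.

\subsection{Degenerate wells}
The constants of integration in Theorem \ref{thmDU} can be fixed at a singular
spectral curve. Consider \eqref{schr} for
\[
Q=x^m+q_{m-1}x^{m-1}+\ldots+q_0\, ,\qquad m\geq3\, ,
\]
near a polynomial $Q^*$ whose roots are simple or double. A small circle around
a double root of $Q^*$ lifts to a vanishing cycle $\gamma$ on $\Lambda$. We fix
one such cycle for each double root. Let
\[
\nu_\gamma=\frac{1}{2\pi i}\oint_\gamma W\, ,\qquad
\cW(\nu)=\nu\log\nu-\nu+\sum_{k\geq1}
\frac{\mathsf B_{2k}(1/2)}{2k(2k-1)}\,\frac{\hbar^{2k}}{\nu^{2k-1}}\, ,
\]
where $\mathsf B_{2k}$ is the Bernoulli polynomial.

\begin{Thm}\label{thmW}
For every cycle $B$ on $\Lambda$, each coefficient of the $\hbar$-expansion of
\[
\oint_BW-\sum_\gamma(\gamma\cdot B)\,\cW(\nu_\gamma)
\]
extends holomorphically in $(q_0,\ldots,q_{m-1})$ to a neighborhood of $Q^*$.
\end{Thm}

Theorem \ref{thmW} is Hypothesis W of \cite{Gah}. The proof uses the
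transformation to the Weber equation of Aoki, Kawai, and Takei \cite{AKT}, for
which we supply the required dependence on parameters. Theorems
\ref{thmS}--\ref{thmDU} do not rely on it.

Suppose $Q^*$ has the maximal number $r=\lfloor m/2\rfloor$ of double roots.
Take $A_1,\ldots,A_g$ to be vanishing cycles, fix the couplings at their values
for $Q^*$, and let $a_k,b_j$ now denote the periods of $W$. Then $h$ is a power
series in $a_1,\ldots,a_r,\hbar$. Let $h^{(k)}$ be its homogeneous part of
degree $k$.

\begin{Cor}\label{cor}
We have
\[
b_j=\sum_\gamma(\gamma\cdot B_j)\,\cW(\nu_\gamma)+L_j(a)
+2\pi i\sum_{k\geq0,\ k\neq1}\frac{1}{1-k}\,
\frac{\partial h^{(k+1)}}{\partial a_j}\, ,
\]
where $L_j$ is a linear form in $a_1,\ldots,a_r$ independent of $\hbar$.
\end{Cor}

The form $L_j$ is read from the classical periods. Hence, perturbation theory
at the wells determines every quantum correction to every barrier period.

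\section{Schr\"odinger operators}

\subsection{Variations of the potential}
Let $S=w/\hbar$ and $V=Q/\hbar^2$. Equation \eqref{weq} becomes
\begin{equation}\label{Seq}
V=S^2-\tfrac12\,\Sch(S)\, .
\end{equation}
As $\hbar$ no longer appears explicitly, all variations can be treated in the
same way. We have $\ell_\delta=\delta S/S$. The following identities underlie
the formula of Alekseev and Shatashvili \cite{AS} for the symplectic form of a
Virasoro coadjoint orbit.

\begin{Lemma}\label{vir}
Let $\delta$ be a variation, and let $\ell=\ell_\delta$.
\begin{enumerate}
\item[(i)] We have
$\displaystyle\ \delta S=\frac{\delta V}{2S}
+\frac14\Big(\frac{\ell'}{S}\Big)'$.
\item[(ii)] If $\delta S=(\xi S)'$, then
$\ \delta V=2V\xi'+V'\xi-\frac12\xi'''$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\lambda=S'/S$, so $\Sch(S)=\lambda'-\lambda^2/2$ and
$\delta\lambda=\ell'$. Varying \eqref{Seq} gives
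\[
\delta V=2S\,\delta S-\tfrac12(\ell''-\lambda\ell')\, ,
\]
which is (i). In case (ii), we have $\ell=\xi'+\lambda\xi$. Therefore,
\[
2S\,\delta S=2S^2\xi'+(S^2)'\xi\, ,\qquad
\ell''-\lambda\ell'=\xi'''+2\,\Sch(S)\,\xi'+\Sch(S)'\,\xi\, ,
\]
and (ii) follows from \eqref{Seq}.
\end{proof}

\begin{Lemma}\label{ell}
The form $W$ is odd under the involution of the double cover. The coefficients
of $\ell_\delta$ are meromorphic functions on $C$ with poles only at the zeros
of $Q_0$.
\end{Lemma}

\begin{proof}
Write $w=v\sqrt{Q_0}$ with $v=1+O(\hbar)$. Then \eqref{weq} reads
\[
v^2=\frac{Q}{Q_0}+\frac{\hbar^2}{2Q_0}\Big(\lambda'-\frac{\lambda^2}{2}\Big)\, ,
\qquad \lambda=\frac{Q_0'}{2Q_0}+\frac{v'}{v}\, .
\]
This determines the coefficients of $v$ recursively as meromorphic functions on
$C$. They are holomorphic in $(x,t)$ where $Q_0$ is finite and nonzero. They
are also holomorphic at the points of $\Delta$: there $Q/Q_0$ is holomorphic,
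$1/Q_0$ vanishes to order at least 2, and by induction $\lambda$ has at most a
simple pole. Since $\delta Q_0/Q_0$ is holomorphic along $\Delta$, the claim
follows from
\[
\ell_\delta=\frac{\delta Q_0}{2Q_0}+\frac{\delta v}{v}
-\frac{\delta\hbar}{\hbar}\, .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmS}}
Let $\tau$ lie above the zero $x_0$ of $Q_0$. The forms $W_{\delta_1}$ and
$W_{\delta_2}$ are odd, so they have no residue at $\tau$. The choice of the
primitive $f=f_\tau$ is therefore irrelevant, and we take $f$ to be odd. Then
\[
\xi=f/w=\xi_0+\hbar\xi_1+\hbar^2\xi_2+\ldots
\]
is even, so each $\xi_k$ is a meromorphic function of $x$ near $x_0$.

We claim that $\xi_k$ is holomorphic. Since $\delta_1S=(\xi S)'$,
Lemma \ref{vir}(ii) yields
\[
2Q\xi'+Q'\xi-\frac{\hbar^2}{2}\xi'''=\hbar^2\,\delta_1V\, .
\]
The right side is a power series in $\hbar$ with coefficients holomorphic at
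$x_0$. By induction on $k$, the function $2Q_0\xi_k'+Q_0'\xi_k$ is holomorphic.
If $\xi_k$ had a pole with leading term $c(x-x_0)^{-j}$, this function would
have a pole with leading term
\[
(1-2j)\,c\,Q_0'(x_0)\,(x-x_0)^{-j}\neq0\, .
\]
The claim is proven.

By Lemma \ref{vir}(i) and the equation $f'=\ell_{\delta_1}w$,
\[
fW_{\delta_2}=\frac{\hbar^2}{2}\,\xi\,\delta_2V\,dx
+\frac{\hbar^2}{4}\,d\Big(\frac{f\,\ell_{\delta_2}'}{w}\Big)
-\frac{\hbar^2}{4}\,\ell_{\delta_1}\,d\ell_{\delta_2}\, .
\]
The first term is holomorphic at $\tau$, and the second is exact. We obtain the
first formula of the Theorem. By Lemma \ref{ell}, the form
$\ell_{\delta_1}d\ell_{\delta_2}$ is globally defined and has poles only at the
points $\tau$. The second formula follows from the residue theorem. \qed

\section{Operators of arbitrary order}\label{general}

\subsection{Variations of the WKB form}\label{varWKB}
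Let $f$ be a local primitive of $P_\delta$. Then
$\delta(\partial+y/\hbar)=\hbar^{-1}[\partial+y/\hbar,f]$, and hence
\[
\delta(\widetilde H)=\widetilde{\delta H}+\hbar^{-1}[\widetilde H,f]\, .
\]
We apply both sides to the function $1$. Since $\widetilde H(1)=0$ identically
in $t$ and $\hbar$, we find $0=\widetilde{\delta H}(1)+T(f')$. Equivalently,
\begin{equation}\label{first}
P_\delta=N_\delta(1)\,dx\, .
\end{equation}
If $f$ is a local primitive of $P_{\delta_1}$, equation \eqref{first} shows that
\begin{equation}\label{G}
G=N_{\delta_2}(f)\,dx-f\,P_{\delta_2}
\end{equation}
involves only the derivatives of $f$. So $G$ is a series of globally defined
meromorphic forms on $\Sigma$.

\subsection{Local exactness}
Fix $x_0\in C\setminus Z$, and let $\OO$ be the ring of holomorphic germs at
$x_0$. Let $\cA$ be the algebra of series $\sum_{j\geq0}\hbar^jD_j$, where each
$D_j$ is a polynomial in $\hbar\partial$ with coefficients in $\OO$. We have
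\[
\cA/\hbar\cA=\OO[p]\, ,
\]
where $p$ is the class of $\hbar\partial$. Both $H$ and $\delta H$ lie in $\cA$.

The next result is an elementary case of the local rigidity of simple modules
on nonsingular Lagrangian varieties, see \cite{KS}. We give a direct proof.

\begin{Lemma}\label{solve}
For every $D\in\cA$, there exist $\eta,R\in\cA$ satisfying
\[
D=\hbar^{-1}[H,\eta]+RH\, .
\]
\end{Lemma}

\begin{proof}
Modulo $\hbar$, the equation is
\[
D_0=\mathsf v(\eta_0)+R_0H_0\, ,\qquad
\mathsf v=H_p\frac{\partial}{\partial x}-H_x\frac{\partial}{\partial p}\, .
\]
Since $H_0$ is monic in $p$, the Weierstrass theorems give
\[
\OO[p]/(H_0)=\bigoplus_{\tau\mapsto x_0}\OO_{\Lambda,\tau}\, .
\]
The vector field $\mathsf v$ is tangent to $\Lambda$ and has no zeros on
$\Lambda$, because $dH_0\neq0$. So $\mathsf v$ is surjective on each summand,
and the equation can be solved modulo $\hbar$. The error lies in $\hbar\cA$. We
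divide the error by $\hbar$ and repeat. The resulting series for $\eta$ and $R$
converge $\hbar$-adically.
\end{proof}

Let $\tau\in\Lambda$ lie above $x_0$, and let $K_\tau$ be the field of
meromorphic germs on $\Lambda$ at $\tau$. The map $D\mapsto\widetilde D$
defines an action of the algebra $\cA$ on $K_\tau[[\hbar]]$. For $D$ and $\eta$
as in Lemma \ref{solve}, the equation $\widetilde H(1)=0$ implies
$\widetilde D(1)=\hbar^{-1}\widetilde H\,\widetilde\eta(1)$. Hence,
\begin{equation}\label{exact}
T^{-1}\widetilde D(1)\,dx=d\big(\widetilde\eta(1)\big)\, ,\qquad
\widetilde\eta(1)\in K_\tau[[\hbar]]\, .
\end{equation}

\begin{Prop}\label{local}
The form $P_{\delta_1}$ has a primitive $f\in K_\tau[[\hbar]]$. For every such
primitive,
\[
\Res_\tau\big(N_{\delta_2}(f)\,dx\big)=0\, .
\]
\end{Prop}

\begin{proof}
Apply Lemma \ref{solve} to $D=\delta_1H$. By \eqref{first} and \eqref{exact},
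the series $f=-\widetilde\eta(1)$ is a primitive of $P_{\delta_1}$. For this
primitive,
\[
N_{\delta_2}(f)=T^{-1}\,\widetilde{\delta_2H}\;\widetilde\eta(1)
=T^{-1}\widetilde{D_2}(1)\, ,\qquad D_2=(\delta_2H)\,\eta\in\cA\, .
\]
By \eqref{exact} applied to $D_2$, the form $N_{\delta_2}(f)\,dx$ is exact.
Adding a constant to $f$ adds a multiple of $P_{\delta_2}$, which is exact at
$\tau$ by the first claim.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{proofB}
Part (i) is contained in Proposition \ref{local}. By the same Proposition and
\eqref{G},
\[
\Res_\tau(FP_{\delta_2})=-\Res_\tau G\qquad\text{for all }\tau\in\Lambda\, .
\]
The residues of $G$ on $\Sigma$ sum to zero. The bilinear relation \eqref{rbr}
therefore yields
\[
\langle P_{\delta_1},P_{\delta_2}\rangle
=\sum_e\Res_e(FP_{\delta_2})-\sum_{\tau\in\Lambda}\Res_\tau G
=\sum_e\Res_e\big(FP_{\delta_2}+G\big)\, .
\]
By \eqref{G}, the last expression is the right side of (ii). \qed

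\subsection{Difference operators}\label{diff}
Consider instead
\[
H=e^{n\hbar\partial}+\sum_{k=0}^{n-1}c_k(x,t,\hbar)\,e^{k\hbar\partial}\, ,
\]
where $c_0(x,t,0)$ has no zeros outside of $Z$. The symbol $H_0$ is a
polynomial in $Y=e^p$. We assume that
$\Lambda=\{H_0=0\}\subset(C\setminus Z)\times\CC^*$ is connected with
$dH_0\neq0$. The leading term $\log Y\,dx$ of $P$ is multivalued, but
$\partial_\alpha P$ is single valued.

\vspace{6pt}
\noindent{\bf Theorem $\mathbf{2'}$.}
{\em Theorem \ref{thmB} holds for such $H$ and all variations which are
combinations of the $\partial_\alpha$.}

\begin{proof}
Conjugation by $\psi$ sends $e^{\hbar\partial}$ to
\[
Y\exp\Big(y-p+\sum_{j\geq1}\frac{\hbar^j\,\partial^jy}{(j+1)!}\Big)\,
e^{\hbar\partial}\, ,
\]
a power series in $\hbar$ whose coefficients are meromorphic differential
operators on $\Sigma$. We again have $\widetilde H=T\circ\hbar\partial$ with
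$T=H_p+O(\hbar)$, where $H_p=Y\,\partial H_0/\partial Y$. Define $\cA$ using
polynomials in $e^{\hbar\partial}$. Then $\cA/\hbar\cA=\OO[Y]$, and
$\hbar^{-1}[H,\,\cdot\,]$ reduces to the vector field $\mathsf v$. Sections
\ref{varWKB}--\ref{proofB} use no other properties of $H$.
\end{proof}

\section{Polynomial Hamiltonians}

\subsection{Expansion at the ends}\label{ends}
Let $H$ be as in Section \ref{intropoly}. After substituting $x=z^{-n/s}$ and
$p=z^{-m/s}v$, the equation $H_0=0$ becomes
\[
v^n-1+\sum t_{kl}\,z^{(\wt t_{kl})/s}\,v^l=0\, .
\]
For each $n^{th}$ root of unity $\zeta$, there is a unique solution
$v\in\zeta+z\,\CC[t][[z]]$. The $(n/s)^{th}$ roots of unity act on $z$ and
permute these solutions freely. So there are $s$ ends, and $z$ is a local
coordinate at each of them.

Let $\wt z=-s$. An element of the ring
\[
\mathcal R=\CC[t]((z))[[\hbar]]
\]
is \emph{homogeneous} if all of its monomials have the same weight. The
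derivation $\partial$ preserves $\mathcal R$ and lowers weights by $n$. The
series $p$ is homogeneous of weight $m$. The series $H_p$ is homogeneous and
invertible in $\CC[t]((z))$, since its leading coefficient is $n\zeta^{n-1}$.
The operator $H$ has weight $nm$. Let $\wt\delta=\wt t_\beta$ for
$\delta=\partial_\beta$, and let $\wt\EE=0$. The recursions defining $y$ and
$T^{-1}$ divide only by $H_p$, so we obtain the following result.

\begin{Lemma}\label{weights}
At each end, $P\in\mathcal R\,dz/z$ is homogeneous of weight $\sigma$. For
$\delta=\partial_\beta$ or $\EE$, the operator $N_\delta$ preserves
$\mathcal R$ and raises weights by $m-\wt\delta$.
\end{Lemma}

In particular, the coefficient of $z^j\,dz/z$ in $P$ is a polynomial in $t$ and
$\hbar$ of weight $\sigma+js$. For $j\leq0$, it cannot involve a modulus. Hence,
$\partial_\alpha P$ is holomorphic at the ends if $t_\alpha$ is a modulus.

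\subsection{Proof of Theorem \ref{thmC}}
Suppose that $t_\alpha$ is a modulus or that $s=1$. In both cases,
$\partial_\alpha P$ has no residues. For $s=1$, we use Theorem \ref{thmB}(i)
and the residue theorem, which also show that $P_\delta$ has no residues. We
then set $\Omega(\partial_\alpha,\delta)=\langle\partial_\alpha P,P_\delta\rangle$
for all $\alpha$.

At the end $e$, let $\varphi_e\in\mathcal R$ be the primitive of
$\partial_\alpha P$ with no constant term in $z$. It is homogeneous of weight
$\sigma-\wt t_\alpha$. By Theorem \ref{thmB}(ii) and \eqref{first},
\begin{equation}\label{Omega}
\Omega(\partial_\alpha,\delta)
=\sum_e\Res_e\big(N_\delta(\varphi_e)\,dx\big)\, .
\end{equation}
By Lemma \ref{weights}, the right side is a homogeneous polynomial in $t$ and
$\hbar$ of weight
\begin{equation}\label{wtOmega}
2\sigma-\wt t_\alpha-\wt\delta\, .
\end{equation}

If $t_\alpha$ is a modulus, the weight \eqref{wtOmega} is less than $\sigma$.
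All variables have positive weight, and only the couplings have weight less
than $\sigma$. If also $\wt\delta\geq\sigma$, the weight \eqref{wtOmega} is
negative. Part (i) follows.

For part (ii), the weight of
$\langle\partial_\alpha P,\partial_\beta P\rangle$ is less than $2\sigma$, so
this polynomial is at most linear in $\hbar$. When the derivatives are moved to
the right, the Weyl quantization has symbol
$H_0+\frac\hbar2H_{xp}+O(\hbar^2)$. The coefficient of $\hbar$ in
$\widetilde H(1)=0$ is therefore
\[
H_p\,y_1+\tfrac12\big(H_{pp}\,p'+H_{xp}\big)=0\, .
\]
So $y_1dx=-\frac12\,d\log H_p$, and the derivatives of $y_1dx$ with respect to
the parameters are exact. The term linear in $\hbar$ vanishes. \qed

\subsection{Period coordinates}\label{coords}
The derivative of $p\,dx$ with respect to $t_{kl}$ is
\[
\omega_{kl}=-\frac{x^kp^l\,dx}{H_p}\, .
\]
The form $\omega_{kl}$ is holomorphic on $\Lambda$ and has order
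$(\wt t_{kl}-\sigma)/s-1$ at each end. Since $\omega_{00}$ has no zeros on
$\Lambda$,
\[
2g-2=nm-\sigma-s\, .
\]
The moduli and masses correspond to the positive lattice points $(k+1,l+1)$
lying respectively below and on the line through $(m,0)$ and $(0,n)$. There are
$s-1$ points on the line and $\frac12\big((n-1)(m-1)-s+1\big)=g$ points below it.

The corresponding $r$ forms $\omega_{kl}$ are linearly independent since $l<n$.
So they are a basis of the forms with at most simple poles at the ends and no
other poles. Such a form is zero if its residues and $A$-periods vanish. Hence,
the Jacobian matrix of $a_1,\ldots,a_r$ with respect to the moduli and masses
is invertible modulo $\hbar$, and the derivations $\partial/\partial a_k$ are
well-defined variations.

By Lemma \ref{weights}, the periods $a_{g+1},\ldots,a_r$ do not depend on the
moduli, so the Jacobian matrix is block triangular. For $j\leq g$, we conclude
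\begin{equation}\label{Dj}
\frac{\partial}{\partial a_j}
=\sum_{\mathrm{moduli}}\frac{\partial t_\alpha}{\partial a_j}\,
\partial_\alpha\, .
\end{equation}

\subsection{Proof of Theorem \ref{thmDU}}
We extend $\Omega$ bilinearly over $\CC[[\hbar]]$. In the period coordinates,
let
\[
\delta=-\hbar\frac{\partial}{\partial\hbar}
-\sum_{k=1}^ra_k\frac{\partial}{\partial a_k}\, .
\]
Then $P_\delta=(1+\delta)P$, and $(1+\delta)a_k=0$ for all $k$. The $A$-periods
of $P_\delta$ vanish, as do its residues at $s-1$ ends. The last residue
vanishes by Theorem \ref{thmB}(i). From the definition of $\Omega$,
\[
\Omega\Big(\frac{\partial}{\partial a_j},\delta\Big)
=\frac{1}{2\pi i}\,(1+\delta)\,b_j\, .
\]

On the other hand, $\delta-\EE$ annihilates $\hbar$ and the couplings, so it is
a combination of derivatives with respect to the moduli and masses. By
\eqref{Dj} and Theorem \ref{thmC}(i),
\[
\Omega\Big(\frac{\partial}{\partial a_j},\delta\Big)
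=\sum_{\mathrm{moduli}}\frac{\partial t_\alpha}{\partial a_j}\,
\Omega(\partial_\alpha,\EE)=\frac{\partial h}{\partial a_j}\, .
\]
For the last equality, we use that $\Omega(\partial_\alpha,\EE)$ depends only
on the couplings. The Dunne--\"Unsal equation follows.

Next, let $\delta$ be the derivative with respect to the coupling $t_\beta$ at
fixed $a_1,\ldots,a_r$. Again $P_\delta$ has no $A$-periods and no residues,
and $\delta-\partial_\beta$ is a combination of derivatives with respect to the
moduli and masses. The same two evaluations give the second equation. Finally,
for $j,k\leq g$, Theorem \ref{thmC}(i) gives
\[
0=2\pi i\;\Omega\Big(\frac{\partial}{\partial a_j},
\frac{\partial}{\partial a_k}\Big)
=\frac{\partial b_j}{\partial a_k}-\frac{\partial b_k}{\partial a_j}\, .
\]
The proof is complete. \qed

\section{Double turning points}

\subsection{The Weber equation}
Let $W_{\mathsf{Web}}=\sum_k\hbar^{2k}w_{2k}(X,\nu)\,dX$ be the form $W$ for
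the potential $X^2/4-\nu$. Outside of a disk containing $\pm2\sqrt\nu$, the
double cover has two sheets, on which $w_0\sim\pm X/2$. On the sheet $+$,
\[
w_0=\frac X2-\frac\nu X+O(X^{-3})\, ,\qquad w_{2k}=O(X^{1-4k})\, .
\]
Let $\gamma$ be a large clockwise circle on the sheet $+$. Then
\begin{equation}\label{WebA}
\oint_\gamma W_{\mathsf{Web}}=2\pi i\,\nu\, .
\end{equation}

A path which starts on the sheet $-$, turns around $2\sqrt\nu$, and leaves on
the sheet $+$ has intersection number $\gamma\cdot(\text{path})=1$. Along such
a path, the classical evaluation of the Voros coefficient \cite{Tak,Vor} is
\[
\int_{\infty^-}^{\infty^+}w_{2k}\,dX
=\frac{\mathsf B_{2k}(1/2)}{2k(2k-1)}\,\nu^{1-2k}\, ,\qquad k\geq1\, .
\]
For $X\neq0$ and $k\geq1$, the integral of $w_{2k}$ from $X$ to $\infty$ is
holomorphic in $(X,\nu)$ near $\nu=0$. For $k=0$, we have
\[
\int_{X^-}^{X^+}w_0\,dX=\nu\log\nu+\frac X2\sqrt{X^2-4\nu}
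-2\nu\log\frac{X+\sqrt{X^2-4\nu}}{2}\, .
\]
Therefore,
\begin{equation}\label{WebB}
\int_{X^-}^{X^+}W_{\mathsf{Web}}=\cW(\nu)+J(X,\nu,\hbar)\, ,
\end{equation}
where the coefficients of $J$ are holomorphic near every point with $X\neq0$
and $\nu=0$.

\subsection{Normal form}
Let $x^*$ be a double root of $Q^*$. Denote the coefficients of $Q$ and $Q^*$
by $q$ and $q^*$.

\begin{Lemma}\label{normal}
There exist series
\[
X=\sum_{k\geq0}\hbar^{2k}X_k(x,q)\, ,\qquad
\nu=\sum_{k\geq0}\hbar^{2k}\nu_k(q)
\]
with coefficients holomorphic near $(x^*,q^*)$ which satisfy
\begin{equation}\label{nf}
Q=(X')^2\Big(\frac{X^2}{4}-\nu\Big)-\frac{\hbar^2}{2}\,\Sch(X')\, .
\end{equation}
At $(x^*,q^*)$, we have $X_0=\nu_0=0$ and $X_0'\neq0$.
\end{Lemma}

\begin{proof}
The equation $u^2/4=\int_{x^*}^x\sqrt{Q^*}\,dx$ defines a local coordinate $u$
with $Q^*dx^2=u^2du^2/4$. For small $\epsilon>0$, let $\mathcal B$ be the
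Banach algebra of series $\sum f_ju^j$ with $\sum|f_j|\epsilon^j<\infty$. Let
$\mathcal B_1$ be the Banach space of series with
$\sum(j+1)|f_j|\epsilon^j<\infty$. The map
\[
\Phi:\mathcal B_1\times\CC\to\mathcal B\, ,\qquad
\Phi(X,\nu)=\Big(\frac{dX}{du}\Big)^2\Big(\frac{X^2}{4}-\nu\Big)
\]
is holomorphic. Its differential at $(u,0)$ sends
\[
(u^j,0)\mapsto\frac{j+1}{2}\,u^{j+1}\, ,\qquad (0,1)\mapsto-1\, ,
\]
and is an isomorphism for every $\epsilon$. The inverse function theorem
provides $(X_0,\nu_0)$, holomorphic in $q$, with
$\Phi(X_0,\nu_0)=Q\,(dx/du)^2$.

For $k\geq1$, the coefficient of $\hbar^{2k}$ in \eqref{nf} has the form
\[
d\Phi_{(X_0,\nu_0)}(X_k,\nu_k)=R_k\, ,
\]
where $R_k$ is a holomorphic germ at $(x^*,q^*)$ determined by the previous
terms. After shrinking $\epsilon$ and the neighborhood of $q^*$, the germ $R_k$
is a holomorphic function of $q$ with values in $\mathcal B$, and
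$d\Phi_{(X_0,\nu_0)}$ is invertible. We obtain $(X_k,\nu_k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmW}}
By \eqref{nf} and the chain rule for the Schwarzian derivative, the pullback of
$W_{\mathsf{Web}}$ by $(X,\nu)$ solves \eqref{weq}. The solution is determined
by its leading term, so the pullback is $W$. Replacing $(X,\nu)$ by $(iX,-\nu)$
preserves \eqref{nf} and exchanges the labels of the sheets. We may therefore
assume that the vanishing cycle at $x^*$ has the orientation used in
\eqref{WebA}.

We work modulo a fixed power of $\hbar$. Choose a small closed disk around
$x^*$ on which the finitely many relevant $X_k$ are defined and $X_0$ is
injective. Fix a point $x_1$ on its boundary. For $q$ close to $q^*$ and off
the discriminant, the preimage of the disk in $\Lambda$ is an annulus with core
$\gamma$. Let $\pi_\gamma$ be a path across the annulus from $x_1^-$ to
$x_1^+$. The truncated series $X$ is an actual change of coordinate for small
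$\hbar$, so we may substitute it into \eqref{WebA} and \eqref{WebB} and expand.
We obtain
\[
\nu_\gamma=\nu\, ,\qquad
\int_{\pi_\gamma}W=\cW(\nu_\gamma)+J\big(X(x_1),\nu,\hbar\big)\, .
\]
The coefficients of the last term are holomorphic at $q^*$.

The chain $B-\sum_\gamma(\gamma\cdot B)\,\pi_\gamma$ is homologous in $\Lambda$,
with fixed endpoints, to a chain which avoids the interiors of the annuli and
the remaining turning points. The form $W$ has no residues on $\Lambda$, and
its integral over the latter chain is holomorphic at $q^*$. \qed

\subsection{Proof of Corollary \ref{cor}}
For \eqref{schr}, we have $P=W-\frac\hbar2\,d\log w$. The periods of $P$ and
$W$ differ by constant multiples of $\hbar$. The Dunne--\"Unsal equation is
unchanged by such shifts, so it holds for the periods of $W$.

The moduli and masses are $q_0,\ldots,q_{r-1}$ up to sign. If $m$ is even, the
loop around an end is homologous to a signed sum of all the vanishing cycles.
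So, for every $m$, the $\nu_\gamma$ are related to $a_1,\ldots,a_r$ by a
constant invertible matrix. The $\nu_\gamma$ are holomorphic at $q^*$. At
$q=q^*$ and $\hbar=0$, they vanish and satisfy
\[
\frac{\partial\nu_\gamma}{\partial q_k}
=\frac{1}{2\pi i}\oint_\gamma\frac{x^k\,dx}{2\sqrt{Q^*}}
=c_\gamma\,x_\gamma^k\, ,\qquad c_\gamma\neq0\, ,
\]
where $x_\gamma$ is the double root. The Vandermonde determinant is nonzero.
Hence, every series in $\hbar$ with coefficients holomorphic at $q^*$ can be
expanded in $\CC[[a_1,\ldots,a_r,\hbar]]$. This applies to $h$ and, by Theorem
\ref{thmW}, to
\[
I_j=b_j-\sum_\gamma(\gamma\cdot B_j)\,\cW(\nu_\gamma)\, .
\]

The operator on the left side of the Dunne--\"Unsal equation sends
$\cW(\nu_\gamma)$ to the linear form $-\nu_\gamma$ and multiplies the degree
$k$ part of $I_j$ by $1-k$. Theorem \ref{thmDU} therefore gives the stated
formula for the parts of degree $k\neq1$. The part of degree 1 does not contain
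$\hbar$, since $W$ is even in $\hbar$. \qed

\section{Calculations in low genus}

Setting $\hbar=0$ in \eqref{Omega}, we find for a modulus $t_{kl}$
\[
\Omega(\partial_{kl},\EE)=\sum_e\Res_e\Big(p\,dx\int_e\omega_{kl}\Big)\, .
\]
For the Schr\"odinger equation of degree $m\geq3$, expansion at infinity gives
\[
\Omega\Big(\frac{\partial}{\partial q_0},\EE\Big)
=\frac{4}{m^2-4}\Big(q_{m-2}-\frac{m-1}{2m}\,q_{m-1}^2\Big)\, .
\]
By Theorem \ref{thmC}, the formula is exact in $\hbar$. For the anharmonic
oscillators $Q=x^m+q_2x^2+q_0$ with $m\geq5$, the right side is zero. When $W$
has no residue at infinity, we obtain to all orders the vanishing proven in
\cite{Gah} through $\hbar^8$.

For $q_{m-1}=0$, the polynomials $h$ in genus 1 and 2 are:
\begin{align*}
m=3:&\quad h=\tfrac45\,q_1q_0\, , &
m=5:&\quad h=\tfrac4{21}\,q_3q_0+\tfrac67\,q_2q_1\, ,\\
m=4:&\quad h=\tfrac13\,q_2q_0\, , &
m=6:&\quad h=\tfrac18\,q_4q_0+\tfrac38\,q_3q_1\, .
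\end{align*}
For the third order operator of genus 3 with symbol
\[
p^3-x^4+t_{11}xp+t_{20}x^2+t_{01}p+t_{10}x+t_{00}\, ,
\]
we have $h=\frac5{14}\,t_{11}t_{10}+\frac67\,t_{20}t_{01}$.

We end with two checks. For $Q=x^3+x^2+q_0$, we have $h=-\frac4{15}q_0$ and,
at $\hbar=0$,
\[
q_0=-2\nu+\tfrac{15}8\,\nu^2+\ldots\, ,\qquad
\frac{\partial h}{\partial\nu}=\tfrac8{15}-\nu+\ldots\, .
\]
The constant $\frac8{15}$ is the barrier action
$2\int_{-1}^0|x|\sqrt{1+x}\,dx$, and the term $-\nu$ is the contribution of
$\cW(\nu)$, as Theorems \ref{thmDU} and \ref{thmW} require.

For the second check, take $Q$ independent of $\hbar$, $\delta_1=\EE$, and
$\delta_2=2\,\partial/\partial q_0$ in Theorem \ref{thmS}. With
$\Sch_0=\Sch(\sqrt Q)$,
\[
\ell_{\delta_1}=1-\hbar^2\,\frac{\Sch_0}{2Q}+\ldots\, ,\qquad
\ell_{\delta_2}=\frac1Q+\ldots\, .
\]
The coefficient of $\hbar^4$ in the residue at a turning point is then the
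residue in the $x$-plane of $-\Sch_0'\,dx/(8Q^2)$, in agreement with
\cite[Section 4]{Gah}.

\begin{thebibliography}{99}

\bibitem{AS} A.~Alekseev and S.~Shatashvili, \emph{Path integral quantization
of the coadjoint orbits of the Virasoro group and 2-d gravity}, Nuclear Phys. B
{\bf 323} (1989), 719--733.

\bibitem{Alv} G.~\'Alvarez, \emph{Langer--Cherry derivation of the
multi-instanton expansion for the symmetric double well}, J. Math. Phys.
{\bf 45} (2004), 3095--3108.

\bibitem{AKT} T.~Aoki, T.~Kawai, and Y.~Takei, \emph{The Bender--Wu analysis
and the Voros theory II}, Adv. Stud. Pure Math. {\bf 54} (2009), 19--94.

\bibitem{BDU} G.~Ba\c{s}ar, G.~V.~Dunne, and M.~\"Unsal, \emph{Quantum geometry
of resurgent perturbative/nonperturbative relations}, JHEP {\bf 05} (2017), 087.

\bibitem{BK} M.~Bertola and D.~Korotkin, \emph{WKB expansion for a Yang--Yang
generating function and the Bergman tau function}, Theoret. and Math. Phys.
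{\bf 206} (2021), 258--295.

\bibitem{DU} G.~V.~Dunne and M.~\"Unsal, \emph{Uniform WKB, multi-instantons,
and resurgent trans-series}, Phys. Rev. D {\bf 89} (2014), 105009.

\bibitem{Gah} I.~Gahramanov, \emph{Remark on perturbative/non-perturbative
relations at higher genus}, arXiv:2611.41002.

\bibitem{GM} A.~Gorsky and A.~Milekhin, \emph{RG-Whitham dynamics and complex
Hamiltonian systems}, Nuclear Phys. B {\bf 895} (2015), 33--63.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Deformation quantization
modules}, Ast\'erisque {\bf 345} (2012).

\bibitem{Koz} C.~Koz\c{c}az, preprint (2026), discussed in
\cite[Sections 1 and 4]{Gah}.

\bibitem{Mat} M.~Matone, \emph{Instantons and recursion relations in $N=2$ SUSY
gauge theory}, Phys. Lett. B {\bf 357} (1995), 342--348.

\bibitem{Tak} Y.~Takei, \emph{Sato's conjecture for the Weber equation and
transformation theory for Schr\"odinger equations with a merging pair of
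turning points}, RIMS K\^oky\^uroku Bessatsu {\bf B10} (2008), 205--224.

\bibitem{TU} M.~T\"ure and M.~\"Unsal, preprint (2026), discussed in
\cite[Sections 1, 4, and 5]{Gah}.

\bibitem{VG} A.~N.~Varchenko and A.~B.~Givental, \emph{Mapping of periods and
intersection form}, Funct. Anal. Appl. {\bf 16} (1982), 83--93.

\bibitem{Vor} A.~Voros, \emph{The return of the quartic oscillator. The complex
WKB method}, Ann. Inst. H. Poincar\'e Sect. A {\bf 39} (1983), 211--338.

\end{thebibliography}

\end{document}
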